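# Jacobi diagrams in all loop orders and the orientation of knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Jacobi diagram with an odd number of legs vanishes if it has a central block obtained from the double of a tree by inserting digons. There is no bound on the number of loops. We also compute, in all loop orders, the analogue of the space of Jacobi diagrams in which legs are replaced by integer flows: it is a direct sum of the diagram spaces of links. The odd Vassiliev conjecture itself is not settled.

## 1. Introduction

Poirier [P] shows that the configuration space integral agrees with the Kontsevich integral, provided the anomaly reduces to its term of degree one. Both are universal rational Vassiliev invariants, and the basic question about them is whether they separate knots. The first test is whether they can separate a knot from its reverse. They can if and only if some Jacobi diagram with an odd number of legs is nonzero [BN]. The *odd Vassiliev conjecture* says that there is no such diagram.

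We fall short of deciding this conjecture, and we obtain no pair of distinct knots with equal invariants. We prove the following two partial results, whose terms are defined below.

**Theorem 1.1.** *Let $D$ be a connected Jacobi diagram with an odd number of legs. If one of its central blocks is obtained from the double of a tree by inserting digons, then $D=0$.*

**Theorem 1.2.** *The map $\iota:\mathcal L\to\mathcal F$, from diagrams on weighted circles to trivalent graphs with an integer flow, is an isomorphism. It carries the reversal of all the circles to the change of sign of the flow.*

All vector spaces are over $\mathbb Q$.

**Definition 1.3.** A *Jacobi diagram* is a finite graph with univalent and trivalent vertices, with a cyclic order at each trivalent vertex. Its univalent vertices are unlabelled and are called *legs*. We work modulo the AS and IHX relations. A diagram is *even* or *odd* according to its number of legs.

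**Definition 1.4.** A *bridge* of a connected diagram $D$ is an edge whose removal disconnects it; the edge ending at a leg is a bridge. Delete all the bridges. The remaining components that contain a cycle, with their bivalent vertices smoothed, are the *blocks* of $D$.

A block is *central* if every bridge meeting it has an odd number of legs on its far side.

We shall see that an odd connected diagram either has a central block or vanishes. Thus Theorem 1.1 applies in particular when all the blocks have the stated form. In general it places no condition on the parts of $D$ beyond the bridges.

**Definition 1.5.** Let $T$ be a finite unitrivalent tree. Its *double* is obtained by identifying the corresponding leaves of two copies of $T$ and smoothing the resulting bivalent vertices. To *insert digons* is to replace finitely many disjoint segments, interior to edges of the double, by pairs of parallel edges.

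The circle and the theta graph are the first two doubles. Exchanging the two copies of $T$ acts by $-1$ on the first cohomology of the double. Inserting digons usually destroys this symmetry: a circle with three digons already has no automorphism acting by $-1$.

**Definition 1.6.** The space $\mathcal F$ is spanned by the pairs $(\Gamma,p)$, where $\Gamma$ is a trivalent graph with cyclic orders, possibly with circles as components, and $p\in H_1(\Gamma;\mathbb Z)$ is nonzero on each component. We call $p$ the *flow*. The relations are AS and IHX. The three graphs of an IHX relation carry the same flow outside their middle edge.

The space $\mathcal L$ is spanned by the Jacobi diagrams on finite unions of oriented circles, modulo AS, IHX and STU. Each circle carries a positive integer weight, and each component of the diagram meets a circle. Circles of equal weight are not ordered. The map $\iota$ regards a circle of weight $n$ as a cycle of the graph with flow $n$, and gives the other edges flow zero.

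The two theorems concern two versions of one construction. A leg on an edge can be regarded as the linear function on $H_1(\Gamma)$ given by the flow through that edge. Diagrams with legs are then trivalent graphs with a polynomial function on $H_1(\Gamma)$ [MO, K2]. The space $\mathcal F$ uses finitely supported functions instead.

The closest earlier results are the following.

- Odd diagrams with at most three loops vanish (Moskovich and Ohtsuki [MO]), and so do those with four loops (Kuperberg [K2]).
- Kuperberg [K2] proves a vanishing criterion based on symmetries of the graph, and observes that a subdiagram attached by a bridge commutes with legs. These ideas give the case of Theorem 1.1 with no inserted digon.
- If the conjecture holds, Vassiliev invariants fail to separate certain prime unoriented knots [K1].

The main tool for Theorem 1.1 is to differentiate a relation with respect to its legs. This imitates the argument by which Duflo and Vergne [DV] show that a generic coadjoint stabilizer is abelian. For Theorem 1.2 we use a Lie algebra in a category of diagrams, as in [HV]. It is modelled on the algebras of Borcherds [Bo], and its defining identity is that of Majid's braided Lie bialgebras [Ma].

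## 2. Sketch of the proof

**Notations 2.1.** Following [K2], we allow diagrams to have numbered univalent vertices, called *anchors*, in addition to their legs. A linear combination of diagrams with one anchor is a *vector*. One with two anchors is an *operator*. Gluing anchors makes the operators into an algebra $E$, whose unit is the plain edge. Exchanging the anchors gives the transpose $F^T$. Gluing them together gives the trace, and $\operatorname{tr}F^T=\operatorname{tr}F$.

We use the notation of a Lie algebra with an invariant scalar product. A trivalent vertex is written $\langle[a,b],c\rangle$, a leg is the vector $x$, and a sum over a repeated symbol $e_i$ denotes a gluing. A formula with free variables is an identity between diagrams with additional anchors.

Put $X=\operatorname{ad}x$. Let $\partial_yD$ be the sum of all the ways of replacing one leg of $D$ by the anchor $y$. This operation respects AS and IHX and satisfies the Leibniz rule for gluings. For a vector $\xi$, define $H_\xi\in E$ by $H_\xi y=\partial_y\xi$.

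**Proposition 2.2.** *For every vector $\xi$ we have $X\xi=0$ and $\operatorname{ad}\xi=H_\xi X$. The operator $\operatorname{ad}\xi$ is central in $E$.*

In particular $X$ is central, so $XE$ is a two-sided ideal. It is stable under transposition.

**Definition 2.3.** The *parallel product* $F*G$ is the digon carrying $F$ on one edge and $G$ on the other:
$$(F*G)\,b=\sum_i\,[Fe_i,\;G[b,e_i]].$$

The definition, AS and IHX give
$$F*G=G*F,\qquad (F*G)^T=F^T*G^T,$$
$$(\operatorname{ad}\xi)(F*G)=((\operatorname{ad}\xi)F)*G+F*((\operatorname{ad}\xi)G).\tag{1}$$

**Proposition 2.4.** *Let $F,G,K\in E$.*

1. *We have $F*G-(F*G)^T\in XE$.*
2. *If $K^T=-K$ and $XK=0$, then $K*G=0$.*

The next statement will replace the missing symmetry. Put
$$\mathcal C=\{S\in E:\ X(SF-FS)=0\ \text{ for all }F\in E\}.$$
This is a subalgebra of $E$.

**Proposition 2.5.** *If $P$ and $Q$ are products of operators of the form $\operatorname{ad}\xi$, then $P*Q\in\mathcal C$.*

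**Definition 2.6.** An even operator $F$ is *balanced* if $X(F-F^T)=0$. An odd operator $F$ is *balanced* if $F^T=-F$ and $F\in XE$.

An *elementary operator* is either $\operatorname{ad}\xi$ with $\xi$ odd, or $P*Q$, where $P$ and $Q$ are possibly empty products of such operators.

**Proposition 2.7.** *The identity is balanced. A parallel product of balanced operators is balanced. The product of a balanced operator with an elementary operator, in either order, is balanced.*

For Theorem 1.2 we need two further facts.

**Proposition 2.8.** *The map $\iota$ is surjective.*

**Proposition 2.9.** *The map $\iota$ is injective.*

*Conclusion.* Let $D$ be connected and odd. Each bridge has exactly one side with an odd number of legs; orient the bridge away from that side. Contracting all the other edges gives an oriented finite tree, which has a sink. A leg is not a sink. So the sink is either a central block or a trivalent vertex meeting three bridges. In the latter case $D=\pm\langle[\xi,\eta],\zeta\rangle$, and this vanishes because $[\xi,\eta]=H_\xi X\eta=0$.

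Now suppose that a central block comes from the double of $T$. Each bridge meeting the block carries an odd vector. Hence each edge of the double, with its digons and everything attached to it, represents a product of elementary operators, up to sign.

Root $T$ at a leaf. For an edge $e$ of $T$, let $N_e$ be the operator formed by the two copies of $e$ and everything beyond them. If $e$ ends at a leaf other than the root, then $N_e$ is a product of elementary operators. Otherwise $e$ is followed by two edges $e'$ and $e''$, and
$$N_e=\pm A\,(N_{e'}*N_{e''})\,B,$$
where $A$ and $B$ are products of elementary operators. By Proposition 2.7 and induction, every $N_e$ is balanced.

For the root edge, $D=\pm\operatorname{tr}N_e$ and $N_e$ is odd. Thus $N_e^T=-N_e$ and $D=0$. This proves Theorem 1.1.

The map $\iota$ is well defined because it sends STU to IHX. Propositions 2.8 and 2.9 show that it is an isomorphism. Reversing a circle negates its flow, and introduces one sign for each vertex on the circle. These signs are exactly the AS signs of the reversed cyclic orders. This proves Theorem 1.2.

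Consequently, by Kontsevich's theorem, the identity $(\Gamma,-p)=(\Gamma,p)$ holds throughout $\mathcal F$ if and only if no rational Vassiliev invariant of framed ordered links detects the simultaneous reversal of the components. Here distinct weights are used to record the order.

## 3. Proofs of the propositions

### 3.1. A general argument with derivatives

We use a standard consequence of IHX [CDM]. If a new anchor is attached next to each univalent vertex of a diagram in turn, with coherent signs, the resulting diagrams add up to zero. Separating the legs from the anchors, we obtain for a vector $\xi$ and an operator $F$
$$[y,\xi]=\partial_{[y,x]}\xi,\qquad (\operatorname{ad}y)F-F\operatorname{ad}y=\partial_{[y,x]}F.\tag{2}$$

*Proof of Proposition 2.2.* The legs are unlabelled, so AS gives $[x,x]=0$. Taking $y=x$ in the first identity of (2) gives $X\xi=0$. The same identity gives $[\xi,y]=\partial_{[x,y]}\xi=H_\xi Xy$. Taking $y=\xi$ in the second identity shows that $\operatorname{ad}\xi$ commutes with $F$. ∎

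### 3.2. The parallel product

*Proof of Proposition 2.4.* By definition,
$$\langle a,(F*G)b\rangle=-\operatorname{tr}\big(F^T(\operatorname{ad}a)\,G\operatorname{ad}b\big).\tag{3}$$
Put $\eta_F=\sum_i[e_i,Fe_i]$, so that $\langle\eta_F,c\rangle=\operatorname{tr}(F^T\operatorname{ad}c)$. Taking $G=1$ in (3) and antisymmetrizing in $a,b$ gives
$$F*1-F^T*1=\operatorname{ad}\eta_F.\tag{4}$$

Proof of 1). By (2), $G\operatorname{ad}b=(\operatorname{ad}b)G+\partial_{Xb}G$. Substituting in (3) gives
$$F*G\equiv(FG^T)*1\pmod{XE}.$$
Hence $F*G-(F*G)^T$ is congruent to $\operatorname{ad}\eta_{FG^T}$. This lies in $XE$ by Proposition 2.2.

Proof of 2). By (2), the commutator of $\operatorname{ad}(Ky)$ with $G$ is $-\partial_{XKy}G=0$. Therefore
$$K*G=-\sum_i\operatorname{ad}(Ke_i)\,G\operatorname{ad}e_i=G\,(K*1)=\tfrac12\,G\operatorname{ad}\eta_K,$$
where the last equality uses (4) and $K^T=-K$.

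Differentiating $XK=0$ gives $(\operatorname{ad}y)K=-X\,\partial_yK$. Glue $y$ to the input anchor to obtain
$$\eta_K=-X\sum_i(\partial_{e_i}K)\,e_i.$$
The right side is $X$ applied to a vector, so it vanishes by Proposition 2.2. ∎

### 3.3. The commutation of digons

*Proof of Proposition 2.5.* By Proposition 2.2, the algebra $\mathcal C$ contains every $\operatorname{ad}\eta$. It also contains every $H_\eta$, because $XH_\eta$ is central. Put $\mathcal J=X\mathcal C$. Then $\mathcal J$ consists of central elements, contains every $\operatorname{ad}\eta$, and is stable under multiplication by $\mathcal C$. It suffices to prove that $X(P*Q)\in\mathcal J$.

Let $\xi_0=x$, let $\xi_1,\dots,\xi_r$ be the other vectors occurring in $P$ and $Q$, and put $Z_i=\operatorname{ad}\xi_i$. Introduce variables $s=(s_0,\dots,s_r)$ and $\ell=(\ell_0,\dots,\ell_r)$. Define a linear map $S:\mathbb Q[s,\ell]\to E$ by
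$$S[s^\alpha\ell^\beta]=Z^\alpha\,(Z^\beta*1).$$

By (1), $Z^\beta*Z^\gamma=S[\ell^\beta(s-\ell)^\gamma]$, so $P*Q$ lies in the image of $S$. The symmetry of the parallel product gives
$$S[f(s,\ell)]=S[f(s,s-\ell)].$$
If $|\beta|$ is odd, then $Z^\beta$ is skew, and (4) gives
$$Z^\beta*1=\tfrac12\operatorname{ad}\eta_{Z^\beta}.\tag{5}$$
Thus $S[f(s,\ell)]\equiv S[f(s,-\ell)]$ modulo $\mathcal J$. Combining these two reflections, we get
$$S[f(s,\ell+s)-f(s,\ell)]\in\mathcal J.$$

Let $d=\sum_is_i\,\partial/\partial\ell_i$. The difference above is $(e^d-1)f$. The operator $d$ is locally nilpotent, so $(e^d-1)/d$ is invertible on $\mathbb Q[s,\ell]$. It follows that
$$S[dg]\in\mathcal J\qquad\text{for every polynomial }g.$$

We prove $XS[f]\in\mathcal J$ by induction on the total degree of $f$ in $\ell_1,\dots,\ell_r$. Let $g$ be the primitive of $f$ in $\ell_0$ that vanishes at $\ell_0=0$. Since $Z_i=H_{\xi_i}X$,
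$$S[dg]=XS[f]+\sum_{i=1}^r H_{\xi_i}\,X\,S\!\left[\frac{\partial g}{\partial\ell_i}\right].$$
For $i\ge1$, the polynomial $\partial g/\partial\ell_i$ is zero or has smaller degree than $f$ in $\ell_1,\dots,\ell_r$. So the sum lies in $\mathcal J$, and hence so does $XS[f]$. ∎

### 3.4. The stability of balanced operators

*Proof of Proposition 2.7.* The identity is even and symmetric, so it is balanced. The balanced operators of a given parity form a vector space.

Let $F$ and $G$ be balanced, with parities $|F|$ and $|G|$. Then $F^T=(-1)^{|F|}F+K$, where $K$ is skew and $XK=0$; when $F$ is odd, $K=0$. The same holds for $G$. Proposition 2.4 2) gives
$$(F*G)^T=(-1)^{|F|+|G|}F*G.$$
If $F*G$ is odd, Proposition 2.4 1) then gives $2\,F*G\in XE$. So $F*G$ is balanced in both cases.

Next let $Z=\operatorname{ad}\xi$ with $\xi$ odd. This operator is odd, skew and central, and it lies in $XE$.

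- If $F$ is odd and balanced, then $ZF$ is even and symmetric.
- If $F$ is even and balanced, then $ZF^T=ZF$. So $ZF$ is odd, skew and in $XE$.

Now let $S\in\mathcal C$ be even and symmetric.

- If $F$ is even and balanced, then $X(SF-(SF)^T)=X(SF-FS)=0$. The same calculation applies to $FS$.
- If $F$ is odd and balanced, write $F=XG$. Then $SF-FS=X(SG-GS)=0$. So $SF=FS$ is skew and lies in $XE$.

Finally, an elementary operator $P*Q$ is a linear combination of terms $Z^\alpha(Z^\beta*1)$ of the same parity, in which all the $\xi_i$ are odd. If $|\beta|$ is even, then $Z^\beta*1$ is even and symmetric, and it lies in $\mathcal C$ by Proposition 2.5. If $|\beta|$ is odd, then (5) expresses $Z^\beta*1$ as $\operatorname{ad}$ of an odd vector. The cases already treated therefore apply to every term. ∎

### 3.5. The reduction of flows

*Proof of Proposition 2.8.* The *support* of a flow is the union of the edges where it is nonzero. Orient these edges so that the flow is positive. A *branch point* is a vertex whose three half-edges belong to the support. It either merges two flows or splits one.

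Let $N$ be the sum, over the branch points, of the largest flow at that point. If $N=0$, the support is a union of disjoint cycles, and the graph lies in the image of $\iota$. We argue by induction on $N$.

Suppose $N>0$. There are as many merging points as splitting points, so there is a merging point. Follow the flow out of it. The flow increases strictly at each further merging point, so we eventually reach a splitting point. Hence the support contains a directed path from a merging point to a splitting point, with no branch point in between.

Edges of flow zero may be attached along this path. Move them one at a time across the splitting point, using IHX. Each move gives two terms, with the edge attached to one outgoing branch or the other, and leaves $N$ unchanged. We may thus assume that the path is a single edge.

Let the incoming flows be $a,b>0$ and the outgoing flows be $c,d>0$, so that $a+b=c+d$. The two ends of the edge contribute $2(a+b)$ to $N$. Apply IHX to this edge. In one resulting graph, the two new vertices contribute at most $\max(a,c)+\max(b,d)$. In the other they contribute at most $\max(a,d)+\max(b,c)$. Both numbers are less than $2(a+b)$, and the other branch points are unchanged. ∎

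### 3.6. Construction of the graded Lie algebra

*Proof of Proposition 2.9.* Let $\mathcal D$ be the linear symmetric monoidal category of Jacobi diagrams with anchors and weighted oriented strands, modulo AS, IHX and STU. Complete it under finite direct sums and direct summands.

The anchor is a Lie algebra $\mathfrak a$ in $\mathcal D$ with an invariant scalar product. The strand of weight $n$ is an $\mathfrak a$-module $V_n$. Every object has a dual. The space $\mathcal L$ is a direct summand of the endomorphisms of the unit object. All the formulas below are multilinear, so they make sense in $\mathcal D$.

Let $\mathfrak n$ be the free Lie algebra on $V=\bigoplus_{n>0}V_n$, with $V_n$ in degree $n$. Since we work over $\mathbb Q$, each graded piece is an object of $\mathcal D$. More precisely,
$$\mathfrak n_n=V_n\oplus W_n,\tag{6}$$
where $W_n$ is a direct summand of a finite sum of tensor products of the $V_m$ with $m<n$. The projector is a linear combination of permutations.

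Write $u\wedge v=u\otimes v-v\otimes u$. We first construct an $\mathfrak a$-equivariant map $\delta:\mathfrak n\to\Lambda^2\mathfrak n$ of degree zero that satisfies the co-Jacobi identity and
$$\delta[u,v]=u\cdot\delta v-v\cdot\delta u+\sum_ie_iu\wedge e_iv.\tag{7}$$
Here the $e_i$ denote a contraction in $\mathfrak a$.

Put $\mathfrak b=\mathfrak a\ltimes\mathfrak n$. There is a unique 1-cocycle $\Delta:\mathfrak b\to\Lambda^2\mathfrak b$ with
$$\Delta|_{\mathfrak a}=0,\qquad \Delta v=-\tfrac12\sum_ie_i\wedge e_iv\quad(v\in V),$$
because $\mathfrak n$ is free and the prescribed map on $V$ is equivariant. For $u\in\mathfrak n$, put
$$\delta u=\Delta u+\tfrac12\sum_ie_i\wedge e_iu.$$
The cocycle identity shows that $\delta$ is equivariant and satisfies (7). Since $\delta$ vanishes on $V$, it follows from (7) that it takes values in $\Lambda^2\mathfrak n$.

Extend $\Delta$ to a derivation of degree one of $\Lambda\mathfrak b$. The cocycle identity makes it a derivation of the Schouten bracket, so $\Delta^2:\mathfrak b\to\Lambda^3\mathfrak b$ is again a 1-cocycle. It vanishes on $\mathfrak a$. For $v\in V$,
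$$\Delta^2v=\tfrac18\sum_{i,j}e_i\wedge e_j\wedge[e_i,e_j]v=-\tfrac1{24}\,v\cdot\varphi,\qquad \varphi=\sum_{i,j}e_i\wedge e_j\wedge[e_i,e_j].$$
Since $\varphi$ is $\mathfrak a$-invariant, the cocycles $\Delta^2$ and $b\mapsto-\frac1{24}\,b\cdot\varphi$ agree on generators. They therefore agree everywhere.

For $u\in\mathfrak n$, the element $u\cdot\varphi$ has no component in $\Lambda^3\mathfrak n$, whereas the component of $\Delta^2u$ there is $\delta^2u$. Thus $\delta^2=0$, which is the co-Jacobi identity.

Now define a graded object $\mathfrak g$, with its evident scalar product, by
$$\mathfrak g_0=\mathfrak a,\qquad \mathfrak g_n=\mathfrak n_n,\qquad \mathfrak g_{-n}=\mathfrak n_n^*\qquad(n>0).$$
Give it the alternating trilinear form of total degree zero whose components are the bracket of $\mathfrak a$, its action on $\mathfrak n$, the bracket of $\mathfrak n$, and $\delta$. We check IHX according to the four arguments.

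- If some argument lies in $\mathfrak a$, the relation says that the trilinear form is $\mathfrak a$-invariant, which holds.
- If three arguments lie in $\mathfrak n$ and one in $\mathfrak n^*$, it is the Jacobi identity of $\mathfrak n$.
- If one lies in $\mathfrak n$ and three in $\mathfrak n^*$, it is the co-Jacobi identity.
- For $u,v\in\mathfrak n$ and $\phi,\psi\in\mathfrak n^*$, it reads
$$\langle[u,v],[\phi,\psi]\rangle=\langle[u,\phi],[v,\psi]\rangle-\langle[v,\phi],[u,\psi]\rangle.$$
The left side is $\delta[u,v]$ evaluated on $\phi\otimes\psi$. On the right, the components in $\mathfrak n$ and $\mathfrak n^*$ give $u\cdot\delta v-v\cdot\delta u$, as in the Drinfeld double. The component of $[u,\phi]$ in $\mathfrak a$ is $\sum_i\langle e_iu,\phi\rangle e_i$, and these components give $\sum_ie_iu\wedge e_iv$. So the relation is (7).

Evaluate a graph with a flow by placing the trilinear form at each vertex, and contracting $\mathfrak g_n$ with $\mathfrak g_{-n}$ along each edge of flow $n$. This is a finite contraction in $\mathcal D$. It respects AS and IHX, so it defines a linear map $\operatorname{ev}$ on $\mathcal F$.

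For a diagram $D\in\mathcal L$, the element $\operatorname{ev}\iota(D)$ is obtained by colouring each circle of weight $n$ with $\mathfrak n_n$. By (6), it equals $D$ plus diagrams in which one or more circles have been replaced by circles of strictly smaller weights.

List the weights of a diagram in decreasing order, and order these lists lexicographically. The additional terms then have strictly smaller lists than $D$. A nonzero element of $\mathcal L$ has a nonzero component with the largest list, and $\operatorname{ev}\circ\iota$ leaves that component unchanged. Hence $\operatorname{ev}\circ\iota$ is injective, and so is $\iota$. ∎
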